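\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Permanent chimeras in networks of hyperbolic Lozi maps at every coupling range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite networks of identical Lozi maps in the hyperbolic regime have chimera states that last forever and occur for open sets of parameters and initial conditions. Previous evidence was numerical and restricted to global or nearly global coupling. For weak coupling $\epsilon$ near the onset of hyperbolicity, $\alpha=1+\beta$, we find a rule that decides which elements are coherent, with estimates independent of the network size $N$. Under global coupling, a cluster of any size $2\le n<N/2$ can coexist with a cloud that has $N-n$ positive Lyapunov exponents and in which, almost surely, no two elements synchronize. To first order in $\epsilon$, the region of such states is exactly the wedge $0<\alpha-1-\beta<\epsilon$. We also prove that rings of Lozi maps have chimeras for every range of interaction, including nearest neighbors. This disproves the hypothesis that hyperbolicity excludes chimeras, in the model for which it was proposed.
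\end{abstract}

\maketitle

\section{Introduction}

Identical oscillators with symmetric interactions can divide into a coherent group and an incoherent one. Such chimera states were identified in rings of phase oscillators \cite{KB,AS} and later in rings of chaotic maps \cite{Omel,Bogo}. Partially ordered states of globally coupled maps had been described earlier by Kaneko \cite{Kaneko90}. A simulation cannot decide whether a chimera is permanent, and in finite rings of phase oscillators chimeras can be long transients \cite{WO}. Their persistence has been studied for coupled populations of phase oscillators \cite{BA}, for specially constructed maps in the thermodynamic limit \cite{ST}, and through transverse stability \cite{ZM,CG}. For finite systems of globally coupled interval maps, the evidence for attracting chaotic chimeras in Ref.~\cite{CG} is numerical.

Semenova \emph{et al.} \cite{Semenova} hypothesized that networks of hyperbolic chaotic oscillators have no chimeras. Their prototype was a ring of Lozi maps. Cano and Cosenza \cite{CC} then observed chimeras in simulations of globally coupled Lozi maps. In rings they found them only when the coupling radius was at least $0.45N$. Later work interpreted chimeras under global coupling by means of a single driven map \cite{CC18,CAC}. At shorter range, Lozi rings were reported to form solitary states instead: isolated elements that oscillate in antiphase with the rest and have reduced effective parameters \cite{SVA}. We know of no proof that Lozi networks have chimeras at any range.

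Here we give such a proof for all ranges. As in Ref.~\cite{SVA} and in Kaneko's two-band states \cite{Kaneko95}, we divide the elements into two phases of a period-2 oscillation. We show that an element is stabilized when enough of its input comes from the opposite phase, and is chaotic otherwise. This gives the size of the cluster, the signs of all Lyapunov exponents, and the boundaries between clusters, chimeras, and desynchronization. The results concern sufficiently weak coupling, and we do not compute how weak it must be.

\section{Lozi maps at the onset of hyperbolic chaos}

The local dynamics is the Lozi map \cite{Lozi},
\begin{equation}
x_{t+1}=1-\alpha|x_t|+y_t\equiv f(x_t,y_t),\qquad y_{t+1}=\beta x_t ,
\end{equation}
with $0<\beta<1$. We describe a state by $(x_t,x_{t-1})$, where $x_{t-1}=y_t/\beta$. Tangent vectors obey $\xi_{t+1}=\mp\alpha\xi_t+\beta\xi_{t-1}$. For $\alpha>1+\beta$, the cone $|\xi_{t-1}|\le|\xi_t|$ is invariant and is expanded by at least $\alpha-\beta>1$ at each step, while areas contract. The map is then uniformly hyperbolic off its singular line and has no stable periodic orbits \cite{Mis}. This is the sense of hyperbolicity used in Refs.~\cite{Semenova,CC}.

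On the line $\alpha=1+\beta$ the period-2 orbit loses stability \cite{Botella}. Put
\[
V=\frac1{1+\beta^2},\qquad U=\beta V,
\]
and define two sequences of period 4 by
\[
(\pi_0,\pi_1,\pi_2,\pi_3)=(-U,V,-U,V),\qquad (c_0,c_1,c_2,c_3)=(1,1,-1,-1).
\]
Substitution shows that, on this line, $x_t=\pi_t+c_ta$ is an orbit for every amplitude $|a|\le U$. The amplitude $a=0$ gives the period-2 orbit. The orbit with $a=U$ touches the singular line $x=0$ once every four steps.

We work on the hyperbolic side of the line, at a distance comparable to the coupling strength $\epsilon$:
\begin{equation}
\alpha=1+\beta+\theta\epsilon,\qquad 0<\theta<1,\qquad 0.14\le\beta\le0.8 .
\label{par}
\end{equation}

\section{Coherent and incoherent elements in networks of Lozi maps}

Let $P$ be a symmetric $N\times N$ matrix with nonnegative entries and unit row sums. We consider
\begin{equation}
x^i_{t+1}=(1-\epsilon)f(x^i_t,y^i_t)+\epsilon\sum_{j=1}^NP_{ij}f(x^j_t,y^j_t),\qquad y^i_{t+1}=\beta x^i_t .
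\label{net}
\end{equation}
For $\epsilon<1/2$ this defines a piecewise affine homeomorphism $F$ of $\mathbb R^{2N}$.

A \emph{pattern} assigns a phase $\phi_i\in\{0,1\}$ to each element. Write $P=P^s+P^o$, where $P^s$ contains the entries with $\phi_i=\phi_j$ and $P^o$ contains the others. The share of the input of $i$ that comes from the opposite phase is $q_i=\sum_jP^o_{ij}$. Define
\[
\cI=\{i:q_i<\theta\},\qquad \cC=\{i:q_i>\theta\}.
\]
These will be the incoherent and the coherent elements. We fix a margin $0<\gamma<0.06$ and assume:
\begin{itemize}
\item[(H1)] $|q_i-\theta|\ge\gamma$ for all $i$.
\item[(H2)] $P^s_{ij}=0$ whenever $i\in\cI$ and $j\in\cC$.
\end{itemize}

Set $\pi^i_t=\pi_{t-\phi_i}$ and $c^i_t=c_{t-\phi_i}$, and introduce the variables $a$, $\Delta$, $u$ by
\begin{equation}
x^i_t=\pi^i_t+c^i_ta^i_t,\qquad \Delta_t=a_t-a_{t-1},\qquad u_t=\frac{a_t-\beta a_{t-1}}{1-\beta}=a_t+\frac{\beta\Delta_t}{1-\beta}.
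\end{equation}
We take initial conditions in
\begin{equation}
\Omega=\bigl\{\,|a^i_0|\le U-\gamma,\ |u^i_0|\le U-\gamma\ \text{ for all } i;\quad u^i_0\ge\gamma\ \text{ for } i\in\cI\,\bigr\}.
\end{equation}
This is a product of parallelograms with nonempty interior, one for each element. Their size does not depend on $\epsilon$ or $N$.

Throughout, the positive constants $C,c$ and those implied by $O(\cdot)$ depend only on $\gamma$. Vectors carry the maximum norm unless stated otherwise.

\begin{theorem}\label{main}
There is $\epsilon_0=\epsilon_0(\gamma)>0$ such that the following holds for $0<\epsilon<\epsilon_0$, all parameters (\ref{par}), all $N$ and $P$, and every pattern satisfying (H1) and (H2).

(a) There is $t_0\le C\epsilon^{-1}|\ln\epsilon|$ such that every orbit starting in $\Omega$ satisfies, for all $t\ge t_0$,
\[
a^i_t=U+O(\epsilon)\quad(i\in\cI),\qquad a^i_t=O(\epsilon)\quad(i\in\cC).
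\]

(b) Along each such orbit that avoids the planes $x^i=0$, and so for almost every initial condition, $|\cI|$ singular values of $DF^t$ grow at least as fast as $e^{ct}$. The other $2N-|\cI|$ decay at least as fast as $e^{-c\epsilon t}$.

(c) Let the initial condition have any probability density on $\Omega$. For $i\in\cI$, $j\ne i$, and $\delta>0$,
\begin{equation}
\limsup_{t\to\infty}\ \mathrm{Prob}\bigl(|x^i_t-x^j_t|<\delta\bigr)\le C\delta/\epsilon .
\label{prob}
\end{equation}
Moreover, $\limsup_t|x^i_t-x^j_t|\ge c\epsilon$ for Lebesgue-almost every initial condition in $\Omega$.
\end{theorem}

Thus every incoherent element contributes one positive Lyapunov exponent, which does not become small with $\epsilon$, and it synchronizes with no other element. The synchronization within $\cC$ depends on the network and is treated in Secs.~\ref{global} and \ref{ring}. The rest of this section proves the theorem.

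\subsection{Amplitude equations}

Call $t$ a \emph{critical time} of $i$ if $t\equiv\phi_i\pmod4$. At these times $x^i_t=a^i_t-U$. Put $w^i_t=2\alpha\max(a^i_t-U,0)$ at critical times and $w^i_t=0$ at other times. We say that $i$ is \emph{kicked} when $w^i_t>0$. Let
\[
b_t=\alpha a_t-\beta a_{t-1}-w_t .
\]

Suppose that $-U<a^i_t<V$ for all $i$. Then $x^i_t$ has the sign of $\pi^i_t$ at noncritical times. Checking the four residues of $t-\phi_i$ gives
\[
f(x^i_t,y^i_t)=\pi^i_{t+1}-\theta\epsilon|\pi^i_t|+c^i_{t+1}b^i_t .
\]
For elements of opposite phase, $c^i_{t+1}c^j_{t+1}=(-1)^t$. Equation (\ref{net}) therefore becomes, exactly,
\begin{equation}
a_{t+1}=W_tb_t+\epsilon h_t,\qquad W_t=I+\epsilon\bigl[P^s-I+(-1)^tP^o\bigr],
\label{amp}
\end{equation}
where
\[
h^i_t=c^i_{t+1}\Bigl[(P-I)\pi_{t+1}-\theta\bigl((1-\epsilon)I+\epsilon P\bigr)|\pi_t|\Bigr]^i .
\]
The term $h^i_t$ is bounded, satisfies $h^i_{t+2}=-h^i_t$, and depends on $i$ only through $\phi_i$ and $q_i$. Equivalently,
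\begin{equation}
\Delta_{t+1}=\beta\Delta_t+\epsilon g_t-w_t,\qquad u_{t+1}=u_t+\frac{\epsilon g_t-w_t}{1-\beta},
\label{du}
\end{equation}
with $g_t=\theta a_t+[P^s-I+(-1)^tP^o]b_t+h_t$. The slow evolution of $u$ is governed by the matrix
\[
Q=(\theta-1)I+P^s .
\]
Its $i$th row sum is $\theta-q_i$, and by (H2) it does not connect $\cI$ with $\cC$. We also put $B=1+\beta+\beta^2+\beta^3$.

\subsection{Trapping}

\begin{lemma}\label{trap}
Theorem \ref{main}(a) holds. Moreover, $t_0$, an integer $M\le C$, and $\rho=c\epsilon$ can be chosen so that, after time $t_0$, every $i\in\cI$ has the following properties on every orbit from $\Omega$.

(i) It is kicked at least once in any $M$ consecutive critical times.

(ii) If $|a^i_T-U|<\rho$ at a critical time $T$, then $a^i_{T+4}-U\ge\rho$.
\end{lemma}

\begin{proof}
All estimates are made while $-U<a^i_t<V$ for all $i$, so that $|g_t|\le C$. They show inductively that this condition never fails.

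\emph{Initial relaxation.} Choose $t_1=O(|\ln\epsilon|)$ with $\beta^{t_1}\le\epsilon$. In the absence of kicks, $u$ changes by $O(\epsilon|\ln\epsilon|)$ up to time $t_1$. Also $a_{t+1}=\beta a_t+(1-\beta)u_{t+1}$. Hence $|u_t|,|a_t|\le U-\gamma/2$ for $0\le t\le t_1$, and indeed there are no kicks. At time $t_1$ we have $u^i\ge\gamma/2$ on $\cI$, and $\Delta=O(\epsilon)$ by (\ref{du}).

\emph{Increments stay small.} Since $w_t\ge0$, Eq.~(\ref{du}) gives $\Delta^i_t\le A\epsilon$ for all $t\ge t_1$, with a constant $A$ so large that $\beta A+|g_t|\le A$. At a critical time, $a^i_t-U-w^i_t\le0$ because $2\alpha>1$. Therefore
\[
a^i_{t+1}-U=(a^i_t-U-w^i_t)+\beta\Delta^i_t+\epsilon g^i_t\le A\epsilon .
\]
It follows that $a^i_t\le U+4A\epsilon<V$ for all $t\ge t_1$. Thus $w_t=O(\epsilon)$, and (\ref{du}) gives $|\Delta_t|=O(\epsilon)$.

\emph{Averaging.} Now $a_t$ and $b_t$ both equal $u_t+O(\epsilon)$, so
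\begin{equation}
g_t=[Q+(-1)^tP^o]u_t+h_t+O(\epsilon).
\label{g}
\end{equation}
The terms with $P^o$ and $h_t$ cancel over four steps, up to $O(\epsilon)$. With $\tau=4\epsilon/(1-\beta)$ we obtain
\begin{equation}
u_{t+4}=(I+\tau Q)u_t-\frac1{1-\beta}\sum_{l=0}^3w_{t+l}+O(\epsilon^2).
\label{avg}
\end{equation}
The matrix $I+\tau Q$ is nonnegative. Its row sums are at most $1-\tau\gamma$ on $\cC$ and at least $1+\tau\gamma$ on $\cI$.

Let $m^{\cC}_t=\max_{\cC}|u^i_t|$ and $m^{\cI}_t=\min_{\cI}u^i_t$. Suppose that $m^{\cC}_t\le U-\gamma/2$ and $m^{\cI}_t\ge\gamma/2$. During the next four steps all amplitudes remain above $-U$, and no element of $\cC$ is kicked. An element of $\cI$ that is kicked has $u^i_{t+4}\ge U-C\epsilon$. Hence
\[
m^{\cC}_{t+4}\le(1-\tau\gamma)m^{\cC}_t+C\epsilon^2,\qquad
m^{\cI}_{t+4}\ge\min\{(1+\tau\gamma)m^{\cI}_t-C\epsilon^2,\ U-C\epsilon\}.
\]
The two suppositions therefore persist. After $O(\epsilon^{-1}|\ln\epsilon|)$ steps we have $m^{\cC}\le C\epsilon$ and $m^{\cI}\ge U-C\epsilon$ forever. This proves Theorem \ref{main}(a).

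\emph{Property (i).} In four steps without a kick, (\ref{avg}) increases $u^i$ by $\tau U(\theta-q_i)+O(\epsilon^2)\ge c\epsilon$. Since $u^i$ stays in an interval of length $O(\epsilon)$, this can happen only a bounded number of times in succession.

\emph{Property (ii).} Let $E$ be the time shift. Equation (\ref{du}) reads $(E-1)(E-\beta)a^i_{t-1}=\epsilon g^i_t-w^i_t$. Apply the operator
\[
R(E)=(1+E+E^2+E^3)(\beta^3+\beta^2E+\beta E^2+E^3)
\]
at $t=4m+\phi_i-3$. The operator on the left becomes $(E^4-1)(E^4-\beta^4)$. On the right, $R$ annihilates the sequences $(-1)^t$ and $h_t$, and $R(1)=4B$. Only the middle one of the seven times involved is critical, and its coefficient is $B$. Put $v_m=a^i_{4m+\phi_i}-U$, $D=\beta^4$, and $d=4BU(\theta-q_i)\epsilon\ge c\epsilon$. By (\ref{g}) and part (a),
\begin{equation}
v_{m+1}-v_m=D(v_m-v_{m-1})+d-2\alpha B\max(v_m,0)+O(\epsilon^2).
\label{v}
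\end{equation}
Let $d_*=d/(1-D)$. After $O(|\ln\epsilon|)$ further steps, which we include in $t_0$, Eq.~(\ref{v}) gives $v_m-v_{m-1}\le d_*+O(\epsilon^2)$. Since $2\alpha B>1$, it then gives $v_m\le d_*+O(\epsilon^2)$ as well. If $|v_m|<\rho$, we conclude that
\[
v_{m+1}\ge d-Dd_*-C\rho-O(\epsilon^2)=(1-2D)d_*-C\rho-O(\epsilon^2).
\]
As $D\le0.8^4<1/2$, this exceeds $\rho$ when $\rho$ is a small enough multiple of $\epsilon$.
\end{proof}

\subsection{Hyperbolicity}

For $t\ge t_0$ the tangent equation of (\ref{amp}) is
\begin{equation}
\xi_{t+1}=W_t(\alpha s_t\xi_t-\beta\xi_{t-1}),
\label{tan}
\end{equation}
where $s_t$ is diagonal, with $s^i_t=-1$ if $i$ is kicked and $s^i_t=1$ otherwise. To compare it with the uncoupled equation, define for $i\in\cI$
\[
\kappa^i_{t_0}=1,\qquad \kappa^i_{t+1}=\frac1{(1+\beta)s^i_t-\beta\kappa^i_t}.
\]
This is the ratio $\xi^i_t/\xi^i_{t+1}$ for a solution of (\ref{tan}) with $\epsilon=0$ and the same signs. By induction, $|\kappa^i_t|\le1$.

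A step without a kick multiplies $1-\kappa^i$ by at most $\beta$. Hence $0\le1-\kappa^i_T\le2\beta^3$ at every critical time $T$. If $i$ is kicked at $T$, the uncoupled solution with $\xi_T=1$ has $\xi_{T+1}-\xi_T=\beta(1-\kappa^i_T)-2(1+\beta)$. The next three increments each decrease by the factor $\beta$, so $\xi_{T+4}=1+B(\xi_{T+1}-\xi_T)$. Therefore
\begin{equation}
|\kappa^i_{T+1}\cdots\kappa^i_{T+4}|\le1/S,\qquad S=2B(1+\beta-\beta^4)-1 .
\label{S}
\end{equation}
In the range (\ref{par}) we have $B\ge1.162$ and $1+\beta-\beta^4\ge1.139$. Thus $S>1.64$, which implies
\begin{equation}
(1+1/S)/S<1 .
\label{gold}
\end{equation}

The matrices below depend on the history of the signs $s_t$. We measure them with a norm that is uniform in this history. Replace each entry by the supremum of its modulus over all histories of orbits from $\Omega$. Then let $\|\cdot\|$ be the largest of all row sums and column sums. This norm is submultiplicative, and $\|P^s\|,\|P^o\|\le1$. Write $\kappa_t=\mathrm{diag}(\kappa^i_t)$ and $\eta_t=(\xi^{\cC}_t,\xi^{\cC}_{t-1})$.

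\begin{lemma}\label{leaf}
Let $\mathcal E_{t_0}=\{\xi^{\cI}_{t_0-1}=\xi^{\cI}_{t_0},\ \eta_{t_0}=0\}$. Its image at time $t$ under (\ref{tan}) is a graph
\[
\mathcal E_t=\{\xi^{\cI}_{t-1}=J_t\xi^{\cI}_t,\ \eta_t=Y_t\xi^{\cI}_t\},
\]
with $\|J_t-\kappa_t\|+\|Y_t\|\le C\epsilon$ and $\|J_{t'+1}\cdots J_t\|\le Ce^{-c(t-t')}$.
\end{lemma}

\begin{proof}
Assume that $\|Y\|\le1$ and $\|J-\kappa\|\le C_1\epsilon\le1$ up to time $t$. On $\mathcal E_t$, Eq.~(\ref{tan}) gives
\[
\xi^{\cI}_{t+1}=(\kappa_{t+1}^{-1}+X)\,\xi^{\cI}_t,\qquad \|X\|\le(\beta C_1+C_2)\epsilon,
\]
where $C_2$ does not depend on $C_1$. Take $C_1=2C_2/(1-\beta)$. For small $\epsilon$, the Neumann series gives an inverse $J_{t+1}$ with $\|J_{t+1}-\kappa_{t+1}\|\le\|X\|/(1-\|X\|)\le C_1\epsilon$.

By Lemma \ref{trap}(i) and (\ref{S}), a product of $4M+4$ consecutive matrices $J$ has norm at most $1/S+O(\epsilon)<1$. This proves the bound on products up to time $t+1$.

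Finally, $Y_{t+1}=(GY_t+O(\epsilon))J_{t+1}$, where $G$ acts on each element as $(\xi,\xi')\mapsto((1+\beta)\xi-\beta\xi',\xi)$. The eigenvalues of $G$ are $1$ and $\beta$, so its powers are bounded. Iterating from $Y_{t_0}=0$ gives $\|Y_{t+1}\|\le C\epsilon\sum_{l\ge0}e^{-cl}=O(\epsilon)$. This closes the induction.
\end{proof}

The next lemma controls the remaining directions. It will also give synchronization.

\begin{lemma}\label{slow}
In a normed space, let $P',P''$ have operator norms at most $2$. Suppose that $Q'=(\theta-1)I+P'$ satisfies $|I+\sigma Q'|\le1-\sigma\gamma/2$ for $0\le\sigma\le1/2$. Let vectors $\hat u_t$ and numbers $\zeta_t\ge0$ satisfy, for some $\Phi\ge0$,
\begin{equation}
\begin{aligned}
\hat u_{t+1}&=\hat u_t+\frac{\epsilon}{1-\beta}[Q'+(-1)^tP'']\hat u_t+O(\epsilon\zeta_t+\epsilon^2|\hat u_t|+\Phi),\\
\zeta_{t+1}&\le\beta\zeta_t+O(\epsilon\zeta_t+\epsilon|\hat u_t|+\Phi).
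\end{aligned}
\label{sf}
\end{equation}
Then $\limsup_t(|\hat u_t|+\zeta_t)\le C\Phi/\epsilon$. If $\Phi=0$, then $|\hat u_t|+\zeta_t$ decays at least as fast as $e^{-c\epsilon t}$, uniformly over bounded initial data.
\end{lemma}

\begin{proof}
The term with $P''$ cancels to first order over two steps. Since $\beta\le0.8$,
\[
|\hat u_{t+2}|\le(1-c\epsilon)|\hat u_t|+C(\epsilon\zeta_t+\Phi),\qquad
\zeta_{t+2}\le0.7\,\zeta_t+C(\epsilon|\hat u_t|+\Phi).
\]
Let $H_t=|\hat u_t|+10C\epsilon\zeta_t$. For small $\epsilon$ we get $H_{t+2}\le(1-c\epsilon/2)H_t+2C\Phi$. This bounds $\hat u_t$, and the second inequality then bounds $\zeta_t$.
\end{proof}

The calculation that led to (\ref{du}) shows that any solution of
\begin{equation}
\xi_{t+1}=\bigl(I+\epsilon[P'-I+(-1)^tP'']\bigr)(\alpha\xi_t-\beta\xi_{t-1})+O(\Phi)
\label{lin}
\end{equation}
satisfies (\ref{sf}), with $\hat u_t=(\xi_t-\beta\xi_{t-1})/(1-\beta)$ and $\zeta_t=|\xi_t-\xi_{t-1}|$.

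\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{leaf}, the $|\cI|$-dimensional space $\mathcal E_{t_0}$ expands at least as fast as $e^{ct}$.

Modulo $\mathcal E_t$, each tangent vector has a unique representative with $\xi^{\cI}_t=0$. Describe it by $\omega_t=\xi^{\cI}_{t-1}$ and $\eta_t$. Its image has $\cI$-component $z=-\beta\omega_t+O(\epsilon|\omega_t|+\epsilon|\eta_t|)$. Subtracting the vector of $\mathcal E_{t+1}$ with this component gives
\[
\omega_{t+1}=-J_{t+1}z,\qquad \eta_{t+1}=G_t\eta_t+O(\epsilon|\omega_t|+\epsilon^2|\eta_t|).
\]
Here $G_t$ is the step (\ref{lin}) with $\Phi=0$, and with $P',P''$ the restrictions of $P^s,P^o$ to $\cC$. Thus (\ref{sf}) holds with $\Phi=0$ and $\zeta_t=|\xi^{\cC}_t-\xi^{\cC}_{t-1}|+|\omega_t|$. By (H1), Lemma \ref{slow} applies, and the quotient contracts at least as fast as $e^{-c\epsilon t}$.

For each $t$, consider the vectors at time $t_0$ whose image has $\xi^{\cI}_t=0$. They form a subspace of dimension $2N-|\cI|$, on which the derivative obeys the same bound as on the quotient. The min--max principle for singular values finishes the proof, since $DF^{t_0}$ is invertible.
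\end{proof}

\subsection{Incoherence}

Positive exponents alone do not exclude synchronization, because folding at $x=0$ can bring two elements together. We control folding by a variation estimate of Lasota--Yorke type \cite{LY}. We estimate one coordinate direction at a time, as Keller and Liverani did for expanding lattices \cite{KL}, and we work on unstable leaves, as in the growth lemmas for billiards \cite{CM}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
By part (a), $x^i_t$ stays a distance at least $c$ from $x^j_t$ unless $j\in\cI$ and $\phi_j=\phi_i$. We need only treat that case, in which $|x^i_t-x^j_t|=|a^i_t-a^j_t|$. By approximation in $L^1$, we may assume that the initial density is a finite combination of indicator functions of boxes.

\emph{Pieces.} At time $t_0$ the density is constant on each of finitely many bounded convex polytopes. Slice these by translates of $\mathcal E_{t_0}$. The distribution becomes a mixture of \emph{pieces}. A piece at time $t$ is a convex polytope in a translate of $\mathcal E_t$, parametrized by $z=a^{\cI}_t$ and carrying a constant density $\varrho$.

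One time step first cuts each piece by the planes $z^l=U$, for those $l\in\cI$ for which $t$ is critical. It then maps each part affinely, with linear part $J_{t+1}^{-1}$, onto a new piece.

Let $\nu^i_t$ be the measure $|\partial_i(\varrho\mathbf 1_{\rm piece})|$, summed over the mixture. It gives weight $\varrho$ to both endpoints of each chord parallel to the $z^i$ axis, and integrates over the other coordinates. Let $Z_t$ be the largest total mass of $\nu^i_t$ over $i\in\cI$. Then $Z_{t_0}<\infty$. The coordinate $z^j$ is constant on such a chord, so at most a length $2\delta$ of it has $|z^i-z^j|<\delta$. Hence
\[
\mathrm{Prob}\bigl(|a^i_t-a^j_t|<\delta\bigr)\le\delta Z_t .
\]
It remains to show that $\limsup_tZ_t\le C/\epsilon$.

\emph{One step.} A cut at $z^l=U$ with $l\ne i$ does not change $\nu^i$. A cut at $z^i=U$ adds two endpoints to each chord that crosses it, so it at most doubles the mass. Write $\tilde\nu^i_t$ for the measure after cutting. By the chain rule, the new measure in direction $i$ on each piece is at most the image of $\sum_l|(J_{t+1})_{li}|\tilde\nu^l_t$. The column sums in Lemma \ref{leaf} are bounded uniformly in the history, so
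\begin{equation}
\nu^i_{t+1}\le F_*\bigl(|\kappa^i_{t+1}|\,\tilde\nu^i_t\bigr)+(\text{a measure of mass at most }C\epsilon Z_t).
\label{step}
\end{equation}
In particular, $Z_{t+1}\le3Z_t$.

\emph{One period.} Let $T$ be a critical time of $i$, and put $v=a^i_T-U$. Over the next four steps, the main term of (\ref{step}) multiplies the weight of an endpoint by $|\kappa^i_{T+1}\cdots\kappa^i_{T+4}|$. This factor is at most $1$. By (\ref{S}), it is at most $1/S$ on the parts with $v\ge0$.

Using (\ref{gold}), define $\lambda<1$ by $\lambda^{M+2}=(1+1/S)/S$, and put $\Lambda=(1+1/S)/\lambda$. Give each point the weight
\[
\psi=\begin{cases}1,& v\ge\rho,\\ \Lambda,&|v|<\rho,\\ \Lambda\lambda^{-\ell},& v\le-\rho,\end{cases}
\]
where $\ell$ is the number of periods until its orbit first has $v>-\rho$. Lemma \ref{trap}(i) gives $\ell\le M$, so $1\le\psi\le\Lambda\lambda^{-M}=\lambda S$. Let $\psi'$ be the weight of the image at time $T+4$, multiplied by the factor above. For an existing endpoint there are three cases.
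\begin{itemize}
\item If $v\ge\rho$, then $\psi'\le\lambda S/S=\lambda\psi$.
\item If $v\le-\rho$, then $\psi'\le\Lambda\lambda^{-(\ell-1)}=\lambda\psi$.
\item If $|v|<\rho$, the image has weight $1$ by Lemma \ref{trap}(ii). Thus $\psi'\le1\le\lambda\psi$.
\end{itemize}

The new endpoints lie at $v=0$, so their images also have weight $1$. Consider a chord that is cut. If both of its original endpoints have $|v|<\rho$, its two parts have four endpoints in total. Their values of $\psi'$ add up to at most $2(1+1/S)=2\lambda\Lambda$, which is $\lambda$ times the original sum of $\psi$. Otherwise the chord has length at least $\rho$. Its two new endpoints then contribute at most $2\varrho$, which is at most $2/\rho$ times the mass of the chord. The total probability is $1$, so
\begin{equation}
\int\psi\,d\nu^i_{T+4}\le\lambda\int\psi\,d\nu^i_T+\frac2\rho+C\epsilon Z_T .
\label{period}
\end{equation}

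\emph{Iteration.} In an interval of $L$ steps, apply (\ref{period}) to the complete periods of $i$. Apply (\ref{step}) to the at most three remaining steps at each end. Since $Z_{t'}\le3^LZ_t$ within the interval,
\[
Z_{t+L}\le C\bigl(\lambda^{L/4}+3^L\epsilon\bigr)Z_t+C/\rho .
\]
Choose $L$, and then $\epsilon_0$, so that the coefficient of $Z_t$ is at most $1/2$. Then $\limsup_tZ_t\le C/\epsilon$, which proves (\ref{prob}).

Finally, let $C$ be the constant in (\ref{prob}). Suppose that $\limsup_t|x^i_t-x^j_t|<\epsilon/(2C)$ on a set of positive measure. For the uniform density on that set and $\delta=\epsilon/(2C)$, the probability in (\ref{prob}) tends to $1$. This contradicts the bound $1/2$.
\end{proof}

\section{Clusters and chimeras under global coupling}\label{global}

For $P_{ij}=1/N$, Eq.~(\ref{net}) is the system of Ref.~\cite{CC}. That work characterizes the collective state by the fraction $p(t)$ of elements whose $x$ variable lies within a threshold $\delta$ of that of another element.

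\begin{corollary}\label{cg}
Give phase $1$ to $n$ elements, with $2\le n<N/2$. Let $\theta$ differ from $n/N$ and from $1-n/N$ by at least $\gamma$, and let $\epsilon<\epsilon_0(\gamma)$. Orbits starting in $\Omega$ behave as follows.

(i) \emph{Two clusters}, if $\theta<n/N$. Each group synchronizes exponentially fast.

(ii) \emph{Chimera}, if $n/N<\theta<1-n/N$. The $n$ elements synchronize exponentially fast. Almost surely there are exactly $N-n$ positive Lyapunov exponents, and none of the other elements synchronizes with any element. For every initial density on $\Omega$, the expectation of $p(t)$ satisfies
\begin{equation}
\frac nN\le\liminf_{t\to\infty}\langle p(t)\rangle\le\limsup_{t\to\infty}\langle p(t)\rangle\le\frac nN+\frac{CN\delta}{\epsilon}.
\label{p}
\end{equation}

(iii) \emph{Desynchronization}, if $\theta>1-n/N$. Almost surely there are $N$ positive exponents, and no two elements synchronize.
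\end{corollary}

\begin{proof}
We have $q_i=n/N$ in phase $0$ and $q_i=1-n/N$ in phase $1$. Thus (H1) and (H2) hold, and $\cC$ consists of both groups, the smaller group, or neither. For two coherent elements of equal phase, (\ref{amp}) shows that $\xi=a^i-a^j$ obeys
\[
\xi_{t+1}=(1-\epsilon)(\alpha\xi_t-\beta\xi_{t-1}).
\]
Since $\theta\le q_i-\gamma\le1-\gamma$, Lemma \ref{slow} with $P'=P''=0$ gives exponential synchronization. The remaining claims follow from Theorem \ref{main}. For (\ref{p}), sum (\ref{prob}) over all pairs that contain an incoherent element.
\end{proof}

Chimeras therefore exist for every $N\ge5$, and all $\binom Nn$ choices of the cluster coexist. They also arise from independent initial conditions. Draw each element from one density on the union of the two parallelograms used in case (ii), with weight $q$ on that of phase $1$. If $0<q<\min(\theta,1-\theta)-\gamma$, the law of large numbers shows that case (ii) occurs with probability tending to $1$ as $N\to\infty$.

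At fixed $\alpha$ and $\beta$, the ratio $\theta=(\alpha-1-\beta)/\epsilon$ decreases as the coupling grows. For a given partition the states thus appear in the order desynchronization, chimera, clusters. This is the order observed in Ref.~\cite{CC}.

The following necessary condition holds at any coupling strength. The critical value $\epsilon=1-1/(\alpha-\beta)$ appeared in a heuristic calculation for rings in Ref.~\cite{Semenova}, and the analogue for interval maps is in Ref.~\cite{CG}.

\begin{proposition}
Let the coupling be global, with $0<\epsilon<1$ and $\mu=(1-\epsilon)(\alpha-|\beta|)>1$. Along any orbit that avoids the planes $x^l=0$, every cluster has a transverse perturbation that grows at least as fast as $\mu^t$.
\end{proposition}

\begin{proof}
Perturb two members of the cluster by $\xi$ and $-\xi$. The mean field is unchanged to first order, so $\xi_{t+1}=(1-\epsilon)(\mp\alpha\xi_t+\beta\xi_{t-1})$. If $|\xi_{t-1}|\le|\xi_t|$, then $|\xi_{t+1}|\ge\mu|\xi_t|$.
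\end{proof}

For $\alpha=1+\beta+\theta\epsilon$, the condition $\mu>1$ reads $\theta>1/(1-\epsilon)$. So for fixed $\theta>1$ and small $\epsilon$, no cluster is linearly stable. For $\theta\le0$ the local map is outside the hyperbolic regime. For every $\theta\in(0,1)$, Corollary \ref{cg} gives chimeras when $\epsilon$ is small and $N$ is large. To first order in $\epsilon$, the region of stable chimeras of hyperbolic Lozi maps is thus exactly
\[
0<\alpha-1-\beta<\epsilon .
\]
In the plane $\alpha=1.4$ used for the phase diagram of Ref.~\cite{CC}, this is a wedge with its tip at $(\epsilon,\beta)=(0,0.4)$.

\section{Nonlocally and locally coupled rings}\label{ring}

Now place $N\ge2k+1$ elements on a ring. Let $P_{ij}=1/(2k)$ when the distance between $i$ and $j$ is between $1$ and $k$, and $P_{ij}=0$ otherwise. This is the ring of Refs.~\cite{Semenova,CC}, with range $r=k/N$. In both results below, $\epsilon<\epsilon_0(\gamma)$ and the orbit starts in $\Omega$.

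\begin{corollary}\label{arc}
Give phase $1$ to an arc of $n<k$ consecutive elements, and let $n/(2k)+\gamma\le\theta\le1-n/(2k)-\gamma$. Then Theorem \ref{main} holds with $\cC$ equal to the arc. For $i,j$ in the arc,
\[
\limsup_{t\to\infty}|x^i_t-x^j_t|\le C\epsilon\,|i-j|/k .
\]
\end{corollary}

\begin{proof}
Inside the arc $q_i=1-(n-1)/(2k)$, and outside it $q_i\le n/(2k)$. Hence (H1) and (H2) hold. For $i,j$ in the arc we have $h^i=h^j$, and $\xi=a^i-a^j$ obeys
\[
\xi_{t+1}=\Bigl(1-\epsilon-\frac\epsilon{2k}\Bigr)(\alpha\xi_t-\beta\xi_{t-1})+\epsilon(-1)^t\sum_l(P^o_{il}-P^o_{jl})\,b^l_t .
\]
The coefficients in the sum add up to zero, and their moduli add up to at most $|i-j|/k$. They involve only $l\in\cI$, where $b^l_t=U+O(\epsilon)$. Apply Lemma \ref{slow} with $P'=-1/(2k)$, $P''=0$, and $\Phi=\epsilon^2|i-j|/k$.
\end{proof}

Take $\theta=1/2$ and $n=\lfloor k/2\rfloor$. Then one value of $\epsilon$ works for every $r\in(0,1/2)$ and all large $N$. In the arc, neighbors differ by $O(\epsilon/k)$, so the profile becomes continuous as $N\to\infty$. Outside it, neighbors almost surely separate by at least $c\epsilon$ infinitely often, however large $N$ is. This is the spatial structure usually called a chimera in rings of maps.

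The coherent domain can also be arbitrarily long at a fixed $k$, including $k=1$.

\begin{corollary}\label{blocks}
Let $k\ge1$, $\theta=1/2+1/(4k)$, and $\gamma=1/(20k)$. Divide the ring into an even number of blocks of length at least $k$, with alternating phases and with at least one block longer than $k$. Then Theorem \ref{main} holds, with $\cC$ the union of the blocks of length exactly $k$. If $i$ and $i+2k$ lie in a run of such blocks, at distance at least $\ell$ from its ends, then
\[
\limsup_{t\to\infty}|x^i_t-x^{i+2k}_t|\le C\epsilon\,e^{-c\ell}.
\]
\end{corollary}

\begin{proof}
An element in a block of length $k$ has $k+1$ neighbors of opposite phase, so $q_i=1/2+1/(2k)$. An element in a longer block has at least $k$ neighbors in its own block, so $q_i\le1/2$. Distinct blocks of equal phase are not linked. This gives (H1) and (H2).

Let $\mathcal Z$ be the set of $i$ for which $i-k,\dots,i+3k$ all lie in the run. For $i\in\mathcal Z$, the neighborhoods of $i$ and $i+2k$ have the same pattern. Hence $\xi^i=a^i-a^{i+2k}$ satisfies (\ref{lin}) on $\mathcal Z$, with $P',P''$ the restrictions of $P^s,P^o$. The error term comes from neighbors outside $\mathcal Z$, where $\xi=O(\epsilon)$. It is therefore $O(\epsilon^2)$, and it vanishes unless $i$ is within distance $k$ of the complement $\mathcal Z^c$.

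Use the norm $\max_{i\in\mathcal Z}(1+\gamma/2)^{\ell_i}|\xi^i|$, where $\ell_i=\lceil\mathrm{dist}(i,\mathcal Z^c)/k\rceil$. The weights of linked elements differ by a factor at most $1+\gamma/2$. So $|P'|,|P''|\le2$, and
\[
|I+\sigma Q'|\le1+\sigma\max_i\bigl[\theta-1+(1+\gamma/2)(1-q_i)\bigr]\le1-\sigma\gamma/2 .
\]
Lemma \ref{slow} with $\Phi=\epsilon^2$ proves the claim on $\mathcal Z$. For the remaining $i$ we have $\ell\le k$, and Theorem \ref{main}(a) suffices.
\end{proof}

For nearest-neighbor coupling, this gives a zigzag domain of any length next to a chaotic domain of any length at least two. In the zigzag domain, the even and the odd elements form two clusters, up to errors that decay exponentially away from its ends.

\section{Conclusions}

We have proved that networks of identical hyperbolic Lozi maps have permanent chimera states under global, nonlocal, and nearest-neighbor coupling. The inequalities imposed on $\theta$ have a margin, so the states occur for open sets of $(\alpha,\beta,\epsilon)$. The hypothesis of Ref.~\cite{Semenova} therefore fails for Lozi rings of every range. The need for long-range interactions seen in Ref.~\cite{CC} is not a consequence of hyperbolicity.

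The mechanism is a competition between the local instability, measured by $\theta$, and the damping supplied by neighbors of opposite phase, measured by $q_i$. Elements with $q_i>\theta$ settle near the period-2 orbit. The others are driven onto the singular line, where they are repeatedly stretched and folded.

The result has limits. The bound $\epsilon_0$ is independent of $N$ at a fixed margin, but it is not explicit, and we make no claim about the simulated point $(\alpha,\beta,\epsilon)=(1.4,0.3,0.17)$ of Ref.~\cite{CC}. The spread of the incoherent elements within one phase is of order $\epsilon$. The proof also uses the singular line of the Lozi map, so it does not address smooth hyperbolic attractors.

\end{document}
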